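\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\X}{\mathsf{X}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\N}{\mathsf{N}}
\newcommand{\U}{\mathbin{\mathsf{U}}}
\newcommand{\su}{\mathbin{\hat{\mathsf{U}}}}
\newcommand{\true}{\mathrm{true}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\fo}{\mathrm{fo}}
\newcommand{\pth}{\mathrm{path}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\halt}{\mathrm{stop}}
\newcommand{\stair}{\mathrm{stair}}
\newcommand{\Tower}{\textsc{Tower}}

\title{The Complexity of the Until Hierarchy of Temporal Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The until rank of a formula of linear-time temporal logic (LTL) is the least nesting depth of ``until'' among all equivalent formulas, where ``next'' and ``eventually'' may be used freely. The rank has been known to be computable since the 1990s, but only by non-elementary procedures. We show that this cannot be avoided: deciding whether a formula has rank at most a given number is \Tower-complete, over finite as well as infinite words. Each level of the hierarchy costs one exponential. There is a constant $c$ such that level $k+c$ is $k$-EXPSPACE-hard and level $k$ is in $(k+c)$-EXPSPACE. It follows that saving a single nested ``until'' can increase the size of a formula non-elementarily.
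\end{abstract}

\section{Introduction}

Among the operators of linear-time temporal logic \cite{pnueli}, ``until'' is the one whose nesting makes specifications hard to read. It is therefore natural to ask how much nesting a given property really needs. The properties that can be written with at most $k$ nested occurrences of ``until'', and any number of occurrences of ``next'' and ``eventually'', form level $k$ of the \emph{until hierarchy}. Our objective is to determine how difficult it is to locate a property in this hierarchy.

Level $0$ was characterized for finite words by Cohen, Perrin, and Pin \cite{cpp}. Etessami and Wilke \cite{ew} proved that the hierarchy is strict. Th\'erien and Wilke \cite{tw} described its levels by iterated semidirect products and concluded that every level is decidable over finite words. Infinite words were treated by Wilke \cite{wilke}.

These results left the complexity open. As noted in \cite{pw}, the algebraic approach yields only a non-elementary upper bound. The same paper shows that level $0$ over infinite words is PSPACE-hard and decidable in exponential time. To our knowledge, no lower bound beyond PSPACE was known for any level, nor for the problem in which the level is part of the input.

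In this paper, we show that the problem is \Tower-complete, and we determine the number of exponentials needed for each level up to an additive constant. This contrasts with satisfiability and equivalence of LTL formulas, which are in PSPACE \cite{sc}.

The lower bound uses nested counters in the manner of Stockmeyer \cite{stockmeyer}. A short LTL formula cannot enforce such counters, so our formula only describes their layout. The counters are checked by a second formula, which is huge but shallow. If a given tiling problem has no solution, the huge formula can be used to save one ``until''. If it has a solution, the solution yields two words that no shallow formula tells apart. For the upper bound, we characterize each level by a forbidden pattern and a condition on recurrent words. This extends the two-part characterizations of Preugschat and Wilke \cite{pw} from level $0$ to all levels, and it relies on the automata of Carton and Michel \cite{cm}.

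\paragraph*{A note on terminology.}
\emph{Depth} always refers to a formula as it is written. \emph{Rank} refers to the least depth among all equivalent formulas.

\paragraph*{Outline.}
Section~2 contains background, and Section~3 states the results. Sections~4 and~5 prove the lower bound, and Section~6 proves the characterization. Section~7 derives the complexity bounds. We end with open problems.

\section{Notation and Background}

\subsection{Temporal Logic}

Formulas over an alphabet $A$ are built from $\true$ and the letters of $A$ using Boolean connectives and the operators $\X$, $\F$, $\U$. As usual, $\G=\neg\F\neg$. They are interpreted either in $\omega$-words or in non-empty finite words, and all our results hold for both interpretations. The operators $\F$ and $\U$ are non-strict, and $\X\psi$ is false at the last position of a finite word. A set of letters stands for its disjunction. The size $|\varphi|$ includes the size of the alphabet.

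The \emph{(until) depth} of a formula is the maximal nesting of $\U$ in it. The \emph{until rank} of a formula, or of its language, is the least depth of an equivalent formula. We use the abbreviations
\[
 \psi\su\chi=\X(\psi\U\chi),\qquad
 \psi\prec\chi=\neg\chi\su(\psi\wedge\neg\chi),\qquad
 \N_\Delta\psi=\neg\Delta\su(\Delta\wedge\psi).
\]
The first is the strict until. The second says that $\psi$ holds at some later position and that the first such position precedes every later position satisfying $\chi$. The third says that $\psi$ holds at the next position with a letter from the set $\Delta$. A formula is \emph{plain} if $\su$ is its only temporal operator.

\subsection{Windows}

For $J\ge1$, let $w^{[J]}$ be the word whose $p$-th letter is the factor of $w$ of length $J$ starting at position $p$, truncated if $w$ ends earlier. We call these letters \emph{windows}. The following normal form is well known, see \cite{tw}.

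\begin{lem}\label{lem:windows}
For every formula $\psi$ of depth $k$ there are $J$ and an $\X$-free formula $\psi'$ of depth at most $k$ such that $w\models\psi$ iff $w^{[J]}\models\psi'$.
\end{lem}

\begin{proof}
The operator $\X$ distributes over $\wedge$, $\vee$, $\F$, and $\U$, and $\X\neg\chi$ is equivalent to $\X\true\wedge\neg\X\chi$. So $\X$ can be pushed down to the atoms. For large $J$, the formulas $\X^ia$ and $\X^i\true$ that remain are properties of the first window.
\end{proof}

\subsection{Carton--Michel Automata}

Consider a generalized B\"uchi automaton with state set $Q$ and a reverse deterministic transition function $A\times Q\to Q$, written $a\cdot q$ and extended to finite words. A run on an $\omega$-word $w$ is a sequence $r$ of states with $r(p)=w(p)\cdot r(p+1)$ for all $p$. It is \emph{final} if it visits every final set infinitely often. The automaton is a \emph{generalized Carton--Michel automaton} (GCMA) if every $\omega$-word has exactly one final run \cite{cm}. A word is accepted if this run starts in an initial state.

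\begin{thm}[{\cite[Section~2]{pw}}]\label{thm:gcma}
For every formula $\varphi$ one can construct, in exponential time, a GCMA with $2^{O(|\varphi|)}$ states that recognizes the $\omega$-language of $\varphi$.
\end{thm}

\subsection{Types}

For a sequence $s$ over a finite set, $\fo(s)$ is the list of the distinct entries of $s$ in order of first occurrence. Two facts are used throughout. First, $\fo(ss')$ depends only on $\fo(s)$ and $\fo(s')$. Second, if $g$ replaces each entry by a finite sequence, then $\fo(g(s))$ depends only on $\fo(s)$.

In a \emph{graded alphabet}, every letter $a$ has a grade $\gr(a)\ge1$. If no grades are specified, all grades are $1$. We define the \emph{$j$-type} $\tp_j(w)$ of a finite or infinite word $w$ inductively. Let $\tp_0(w)=\varepsilon$. Let $\pth_j(w)$ be the sequence, from left to right, of the pairs
\[
 (a,\tp_j(y))\qquad\text{for all factorizations } w=xay \text{ with } \gr(a)\le j+1,
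\]
and let $\tp_{j+1}(w)=\fo(\pth_j(w))$. We write $w\equiv_jw'$ if $\tp_j(w)=\tp_j(w')$. The part of $\pth_j(xy)$ contributed by the letters of $x$ is denoted $\pth_j(x\mid y)$. Without grades, these types correspond to the iterated semidirect products of \cite{tw}.

\begin{lem}\label{lem:types}\leavevmode
\begin{enumerate}[(a)]
\item There are finitely many $j$-types, $\equiv_{j+1}$ refines $\equiv_j$, and deleting letters of grade greater than $j$ preserves the $j$-type. If $x,x'$ are finite, $x\equiv_jx'$, and $y\equiv_jy'$, then $xy\equiv_jx'y'$.
\item $x^j\equiv_jx^{j+1}$ for every finite word $x$.
\item Suppose all grades are $1$. Whether $aw$ satisfies a given plain formula of depth at most $j$ depends only on the pair $(a,\tp_j(w))$. Conversely, each such pair is defined by a plain formula of depth at most $j$.
\end{enumerate}
\end{lem}

\begin{proof}
All parts are proved by induction on $j$.

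(a) Finiteness and the claim about deletion are immediate. The sequence $\pth_{j-1}(w)$ is obtained from $\pth_j(w)$ by deleting or projecting each entry, which gives the refinement. We have $\pth_j(xy)=\pth_j(x\mid y)\,\pth_j(y)$. The first factor is obtained from $\pth_j(x)$ by replacing each $(a,\tp_j(v))$ by $(a,\tp_j(vy))$. By induction, this replacement is well defined and depends only on $\tp_j(y)$. So $\tp_{j+1}(xy)$ depends only on $\tp_{j+1}(x)$ and $\tp_{j+1}(y)$.

(b) In $\pth_j(x^{j+2})=\pth_j(x\mid x^{j+1})\,\pth_j(x\mid x^j)\,\pth_j(x^j)$, the first two factors are equal by induction. Deleting one of them does not affect first occurrences.

(c) If $\psi$ and $\chi$ have depth at most $j$, the value of $\psi\su\chi$ in $aw$ is decided by the first pair in $\tp_{j+1}(w)$ that satisfies $\chi\vee\neg\psi$. It is false if there is no such pair. Conversely, $\tp_{j+1}(w)$ is described by a Boolean combination of formulas $\true\su\theta$ and $\theta\prec\theta'$, where $\theta$ and $\theta'$ define pairs $(b,\tp_j(v))$.
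\end{proof}

\begin{lem}[Substitution]\label{lem:subst}
Let $\Gamma$ be graded and $A$ ungraded. Let $h\colon\Gamma^*\to A^*$ be a morphism, $t\in A^*$, and $r\ge0$. Suppose that
\[
 h(aw)\,t\equiv_{r+\gr(a)-1}h(w)\,t\qquad\text{for all } a\in\Gamma,\ w\in\Gamma^*.
\]
Then $w\equiv_jw'$ implies $h(w)t\equiv_{r+j}h(w')t$. In particular, morphisms between ungraded alphabets preserve $\equiv_j$.
\end{lem}

\begin{proof}
For $j=0$, the assumption gives $h(w)t\equiv_rt$ for all $w$. For the step from $j$ to $j+1$, note that deleting letters of grade greater than $j+1$ from $w$ changes neither $\tp_{j+1}(w)$ nor $\tp_{r+j+1}(h(w)t)$. So assume there are no such letters. Then $\pth_{r+j}(h(w)t)$ is obtained from $\pth_j(w)$ by replacing each pair $(a,\tp_j(y))$ by $\pth_{r+j}(h(a)\mid h(y)t)$ and appending $\pth_{r+j}(t)$. By induction, the replacement depends only on the pair. The last claim is the case $r=0$, $t=\varepsilon$.
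\end{proof}

\subsection{Tilings and Complexity Classes}

Let $\exp_0(n)=n$ and $\exp_{k+1}(n)=2^{\exp_k(n)}$. The class $k$-EXPSPACE consists of the problems decidable in space $\exp_k(n^{O(1)})$. The class \Tower{} consists of the problems decidable in time, or equivalently space, $\exp_{f(n)}(1)$ for an elementary function $f$. Completeness for \Tower{} refers to elementary reductions \cite{schmitz}.

A \emph{tile} has a north, east, south, and west colour. A \emph{tiling} by a finite tile set $T$ is a non-empty rectangular array of tiles from $T$ in which adjacent sides have equal colours, the north and east borders have colour $0$, and the south and west borders have colour $1$. Rows are numbered from the north and columns from the west, starting at $0$.

We use the standard simulation of machines by tilings \cite{boas}. From a deterministic Turing machine and an input $x$, one can compute in polynomial time a tile set $T$ with the following property. If the machine uses space $s$ on $x$ and $N>s+|x|$, then $T$ has a tiling of width $N$ iff $x$ is accepted.

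\section{Results and General Approach}

\subsection{The Main Result}

\begin{thm}\label{thm:main}
The following hold over finite words and over $\omega$-words.
\begin{enumerate}[(a)]
\item Given a formula $\varphi$ and a number $k$, it is \Tower-complete to decide whether $\varphi$ has until rank at most $k$.
\item There is a constant $c$ such that, for every fixed $k$, having until rank at most $k+c$ is $k$-EXPSPACE-hard under polynomial-time reductions, and having until rank at most $k$ is in $(k+c)$-EXPSPACE.
\end{enumerate}
\end{thm}

The lower bounds come from the following reduction.

\begin{thm}\label{thm:gap}
There are a constant $c$ and a polynomial-time algorithm with the following property. Given $k\ge0$ and $n\ge1$ in unary and a tile set $T$, the algorithm outputs a plain formula $\varphi$ of depth at most $k+c+1$. For some $N>\exp_k(n)$ that depends only on $k$ and $n$, the following are equivalent:
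\begin{enumerate}[(A)]
\item $T$ has no tiling of width $N$.
\item $\varphi$ is equivalent to a plain formula of depth at most $k+c$.
\item $\varphi$ has until rank at most $k+c$.
\end{enumerate}
\end{thm}

\subsection{Characterization of the Levels}\label{sec:char}

Let $L\subseteq A^\omega$ be recognized by a GCMA with state set $Q$. Fix $k\ge0$ and let $M=2|Q|^{|Q|}$. For an $\omega$-word $w$ with $w^{[M]}=by$, where $b$ is the first window, let
\[
 \tau(w)=(b,\tp_k(y)),\qquad \overline w=\{x\in A^*: xw\in L\},\qquad \pi(w)=(\tau(w),\overline w).
\]
The set $\overline w$ depends only on the first state of the final run on $w$. It represents the class of this state under the left congruence of \cite{pw}.

The value $\tau(aw)$ is determined by $a$ and $\tau(w)$, and $\overline{aw}$ is determined by $a$ and $\overline w$. So we obtain a finite graph $\mathcal G$ whose vertices are the values of $\pi$, with an $a$-labelled edge from $\pi(w)$ to $\pi(aw)$. Let $S(w)$ be the set of values of $\tau$ on the suffixes of $w$. We call $w$ \emph{recurrent} if each value in $S(w)$ is taken at infinitely many positions.

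\begin{thm}\label{thm:char}
The following are equivalent:
\begin{enumerate}[(A)]
\item $L$ is defined by a formula of until depth at most $k$.
\item
 \begin{enumerate}[(a)]
 \item No strongly connected component of $\mathcal G$ contains two distinct vertices with the same first coordinate.
 \item If $w,w'$ are recurrent, $\tau(w)=\tau(w')$, and $S(w)=S(w')$, then $\overline w=\overline{w'}$.
 \end{enumerate}
\end{enumerate}
\end{thm}

\subsection{Proof Techniques}

We prove Theorem~\ref{thm:gap} in two steps. In Section~4, we work over a graded alphabet, where mentioning a letter of grade $j$ costs $j$ nested untils. Tilings of grade $j-1$ provide column addresses for tilings of grade $j$, and each tile leaves notes that record its north and south colours. In a correct tiling, the north notes of a row repeat the south notes of the previous row at the same addresses. Since a type records only first occurrences, the repeated notes can be deleted without changing it.

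In Section~5, we simulate grades by runs of a tally letter, and we finish with a staircase formula of the kind used in \cite{ew}.

For Theorem~\ref{thm:char}, the main issue is to bound the length of the windows. We adapt the idea behind Straubing's delay theorem \cite{straubing}. With a GCMA this is easy for infinite words, because inserting loops into a final run yields a final run.

\section{Tilings over a Graded Alphabet}\label{sec:graded}

Fix $k$, $n$, and $T$ as in Theorem~\ref{thm:gap}, and let $\ell=k+3$. We use pairwise disjoint tile sets $T_1,\dots,T_\ell$.
\begin{itemize}
\item $T_1$ has $n+1$ tiles, all with west colour $1$ and east colour $0$. Their (north, south) colours are the consecutive pairs in the sequence $0,2,3,\dots,n+1,1$.
\item For $2\le j\le\ell-2$, the set $T_j$ is a binary counter. For all bits $b,b'$ it has a tile with north $b$, west $b'$, south $b\oplus b'$, and east $b\wedge b'$.
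\item $T_{\ell-1}=T$.
\item $T_\ell$ has two tiles, both with north $0$, south $1$, and west $1$. Their east colours are $0$ and $1$.
\end{itemize}
Let $N_0=1$, $N_1=n+1$, and $N_j=2^{N_{j-1}}-1$ for $2\le j\le\ell-2$. For $1\le j\le\ell-2$, the set $T_j$ has exactly one tiling of width $N_{j-1}$. This tiling has $N_j$ rows, and they are pairwise distinct. We put $N=N_{\ell-2}$, so that $N>\exp_k(n)$. The set $T_\ell$ has a one-row tiling of every width.

For $1\le j\le\ell$, the graded alphabet $\Gamma$ has the following set $\Gamma_j$ of letters of grade $j$:
\begin{itemize}
\item the tiles of $T_j$;
\item \emph{notes} $\langle i,b\rangle_j$, where $i$ is a parity and $b$ is a colour of $T_j$;
\item an \emph{opening letter} $\sigma_j$, two \emph{separators} $\mu_j^0,\mu_j^1$, and an \emph{end marker} $\rho_j$.
\end{itemize}
Parities and superscripts of separators are read modulo $2$. There is one further letter $\#$, of grade $\ell+1$. Formulas over $\Gamma$ are also evaluated in words containing an additional \emph{blank} letter, which they never mention.

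The \emph{weight} of a plain formula over $\Gamma$ is defined like its depth, except that a letter $a$ has weight $\gr(a)$ instead of $0$.

\begin{thm}\label{thm:graded}
There are an absolute constant $d\ge2$ and plain formulas $\reg$, $\lambda$, $\chi$ over $\Gamma$, of weight at most $\ell+d$, $\ell+2$, and $\ell+1$, respectively, such that the following hold.
\begin{enumerate}[(a)]
\item The formulas $\reg$ and $\lambda$ can be computed in polynomial time, and $\lambda$ implies $\chi$.
\item If $T$ has no tiling of width $N$, then $\reg\wedge\chi$ is unsatisfiable.
\item If $T$ has a tiling of width $N$, then there are words $W\equiv_{\ell+1}W'$ in $\Gamma^*$, each with exactly one occurrence of $\#$, such that this occurrence satisfies $\reg\wedge\neg\lambda$ in $W$ and $\lambda$ in $W'$. This remains true when blanks are inserted and when the words are placed in any context.
\end{enumerate}
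\end{thm}

We first define the formulas, then prove two lemmas.

\subsection{The Formulas}

The \emph{cell} of a tile $t\in T_j$ in row $s$ is the three-letter word
\[
 t\;\langle s,\mathrm{north}(t)\rangle_j\;\langle s+1,\mathrm{south}(t)\rangle_j .
\]
Its last two letters are its \emph{north note} and its \emph{south note}. A \emph{$j$-table} is a word
\[
 \sigma_jR_0\mu_j^0\;\sigma_jR_1\mu_j^1\cdots\sigma_jR_{H-1}\mu_j^{H-1}\;\rho_j\qquad(H\ge1),
\]
where each $R_s$ is a non-empty sequence of cells in row $s$, horizontally adjacent tiles match, and the four borders have the colours required of a tiling. The rows may have different lengths, and vertical matching is not required.

The \emph{$j$-scope} of a position $p$ consists of the positions after $p$ up to and including the first $\rho_j$. For $1\le j\le\ell$, we call $p$ \emph{$j$-regular} if the following hold.
\begin{enumerate}[(R1)]
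\item The $j$-scope of $p$ exists, and its letters of grade $j$ form a $j$-table, the \emph{table of $p$}.
\item If $j=1$, every row of the table has exactly one cell. If $j>1$, every position $q$ in the scope that carries $\sigma_j$ satisfies three conditions.
 \begin{itemize}
 \item The position $q$ is $(j-1)$-regular.
 \item The letters from $\Gamma_j\cup\{\sigma_{j-1},\mu_{j-1}^0,\mu_{j-1}^1,\rho_{j-1}\}$ in the $(j-1)$-scope of $q$ form a word of the shape $(\text{cell}\ \sigma_{j-1}\ \text{separator of grade } j-1)^+\rho_{j-1}$.
 \item The first letter of grade $j$ after this scope is a separator.
 \end{itemize}
\end{enumerate}

\emph{Slot $0$} of the table of $p$ extends from $p$, inclusive, to the first $\sigma_j$ after $p$, exclusive. For $0<s<H$, \emph{slot $s$} consists of the positions strictly between the separator of row $s-1$ and the opening letter of row $s$. Thus (R2) says that every row comes with a table of the next lower grade and has exactly one cell in each slot of that table. The cell in column $m$ lies in slot $m$.

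Being $j$-regular is expressed by a plain formula $\reg_j$, as follows. For $j>1$, the recursive requirement is the conjunct $(\sigma_j\to\reg_{j-1})\su\rho_j$. The north and south borders are checked by
\[
 (T_j\to\text{north }0)\su(\mu_j^0\vee\mu_j^1)
 \quad\text{and}\quad
 \bigl((T_j\wedge\N_{\{\mu_j^0,\mu_j^1\}}\N_{\Gamma_j}\rho_j)\to\text{south }1\bigr)\su\rho_j .
\]
The last item of (R2) is expressed at $q$ by $\N_{\{\rho_{j-1}\}}\N_{\Gamma_j}(\mu_j^0\vee\mu_j^1)$.

Every other requirement concerns at most five consecutive letters of a projection onto some set $\Delta$, either at the start of a scope or throughout it. For example, a tile must be followed in $\Gamma_j$ by its two notes, and then either by a matching tile whose north note has the same parity, or, if its east colour is $0$, by the separator of that parity. Such requirements are written with at most five nested operators $\N_\Delta$ below at most two further untils. They mention only letters of grade at most $j$.

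Hence $\reg_j$ has weight at most $j+d$ for an absolute constant $d\ge2$. It has polynomial size, since it contains $\reg_{j-1}$ only once.

Next we define \emph{addresses}. Let $\alpha_0^0=\true$. For $1\le j\le\ell-2$ and $s<N_j$, let
\[
 \alpha_j^s=\bigwedge_{m<N_{j-1}}\bigl(t_{s,m}\wedge\alpha_{j-1}^m\bigr)\prec(\mu_j^0\vee\mu_j^1),
\]
where $t_{s,m}$ is the tile in row $s$ and column $m$ of the unique tiling by $T_j$ of width $N_{j-1}$.

Let $\halt_j^i=\mu_j^{i+1}\vee\rho_j$, let $E_j^i$ be the set of notes of grade $j$ and parity $i$, and let $\theta_j^{i,b,m}=\langle i+1,b\rangle_j\wedge\alpha_{j-1}^m$. Put $\chi_0=\lambda_0=\true$ and
\begin{align*}
 \chi_j&=\bigl((T_j\to\chi_{j-1})\su\rho_j\bigr)\wedge
 \bigwedge_{i,b,m}\neg\bigl((\mu_j^i\prec\theta_j^{i,b,m})\wedge(\theta_j^{i,b,m}\prec\halt_j^i)\bigr),\\
 \lambda_j&=\bigl((T_j\to\lambda_{j-1})\su\rho_j\bigr)\wedge
 \bigwedge_{i}\neg\Bigl(\bigl(\mu_j^i\wedge(E_j^{i+1}\prec\halt_j^i)\bigr)\prec\halt_j^i\Bigr).
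\end{align*}
Here $i$ ranges over parities, $b$ over colours, and $m$ over numbers below $N_{j-1}$. In $\chi_\ell$, the second conjunct is omitted.

Evaluated in slot $s$, the second conjunct of $\chi_j$ says that each north note of row $s+1$, together with its address, has occurred before. The second conjunct of $\lambda_j$ says that row $s+1$ has no north notes at all. By induction, $\alpha_j^s$ and $\chi_j$ have weight at most $j+1$, and $\lambda_j$ has weight at most $j+2$.

\subsection{Regular Positions Yield Tilings}

\begin{lem}\label{lem:sound}
Let $1\le j\le\ell-1$. Let $p$ be $j$-regular, and suppose that every slot of its table contains a position satisfying $\chi_j$. Then the tiles of the table form a tiling of width $N_{j-1}$. If $j\le\ell-2$, then the table has $N_j$ rows, and a position in slot $s$ satisfies $\alpha_j^{s'}$ iff $s'=s$.
\end{lem}

\begin{proof}
We use induction on $j$. We first show:
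\begin{quote}
$(*)$ Every row has $N_{j-1}$ cells, and a letter of the cell in column $m$ satisfies $\alpha_{j-1}^{m'}$ iff $m'=m$.
\end{quote}
For $j=1$, this is (R2). Let $j>1$. As $\chi_j$ holds somewhere in slot $0$, all tiles of the table satisfy $\chi_{j-1}$. By (R2), the lower table belonging to a row has one of these tiles in each slot. So the induction hypothesis applies to it and gives $(*)$.

Now let row $s$ not be the last one, and take a position in slot $s$ that satisfies $\chi_j$. Let $b$ be the north colour in row $s+1$ and column $m$, and let $\theta=\theta_j^{s,b,m}$. By $(*)$, the north note of this cell satisfies $\theta$. The first position satisfying $\halt_j^s$ is the separator of row $s+1$, so $\theta\prec\halt_j^s$ holds. Therefore $\mu_j^s\prec\theta$ fails, which means that $\theta$ already holds at a note of row $s$. This note has parity $s+1$, so it is a south note, and by $(*)$ it lies in column $m$. Thus rows $s$ and $s+1$ match, and the table is a tiling.

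For $j\le\ell-2$, it must be the unique tiling of this width. By $(*)$, the formula $\alpha_j^{s'}$ holds in slot $s$ iff rows $s$ and $s'$ of this tiling are equal, that is, iff $s=s'$.
\end{proof}

\subsection{Tilings Yield Equivalent Words}

We need a word that erases the memory of lower grades. Let $\Gamma'=\Gamma\setminus\{\#\}$. By Lemma~\ref{lem:types}, the monoid $\Gamma'^*/{\equiv_\ell}$ is finite and aperiodic. Choose a word $z_0$ representing an element of its minimal ideal. Then $z_0wz_0\equiv_\ell z_0$ for all $w$.

To see this, calculate in the monoid. We have $z_0=uz_0wz_0v$ for some $u,v$. Hence $z_0=(uz_0w)^iz_0v^i$ for all $i$, and aperiodicity gives $z_0v=z_0$. So $z_0=uz_0wz_0$, whence $z_0=u^iz_0(wz_0)^i$ for all $i$. Aperiodicity now gives $z_0wz_0=z_0$.

Let
\[
 z=z_0\prod_{a,w}(a\,w\,z_0),
\]
where $a$ ranges over $\Gamma'$ and $w$ over representatives of all $\ell$-types of words in $\Gamma'^*$. Let $e_j$ be $z$ with all letters of grade greater than $j$ deleted, so that $e_0=\varepsilon$ and $e_\ell=z$. Call a word \emph{closed} if it belongs to $\Gamma^*z$. For $j\le\ell$ and closed words $y,y'$, we have:
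\begin{enumerate}[(Z1)]
\item $e_jy\equiv_jz$.
\item $\pth_j(e_j\mid y)$ contains $(a,\tp_j(y'))$ for every letter $a$ of grade at most $j$.
\end{enumerate}
Indeed, $e_jy\equiv_jzy\equiv_\ell z_0\equiv_\ell z$. For (Z2), choose a representative $w$ with $y'\equiv_\ell wz_0$. In $zy$, the occurrence of $a$ that belongs to the factor $awz_0$ is followed by a word of the form $wz_0vz_0$, which is $\ell$-equivalent to $y'$. Deleting letters of grade greater than $j$ preserves its $j$-type.

For the rest of this subsection, suppose $T$ has a tiling of width $N$, and fix one. Let $N_{\ell-1}$ be its number of rows, and let $N_\ell=1$. For every $1\le j\le\ell$ we now have a tiling by $T_j$ with $N_{j-1}$ columns and $N_j$ rows. Let $C_j^{s,m}$ be its cell in row $s$ and column $m$, preceded by $\sigma_j$ if $m=0$.

We define words $U_j[f_0,\dots,f_{N_j-1}]$, where the \emph{fillers} $f_s$ are words consisting of letters of grade greater than $j$. Let $U_0[f_0]=f_0$ and
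\[
 U_j[f_0,\dots,f_{N_j-1}]=
 \prod_{s<N_j}\Bigl(f_s\;e_{j-1}\;U_{j-1}\bigl[C_j^{s,0},\dots,C_j^{s,N_{j-1}-1}\bigr]\;\mu_j^s\Bigr)\;\rho_j\,e_j .
\]
We also define words $V_j^s$ for $s<N_j$. Let $V_0^0=\varepsilon$ and
\[
 V_j^s=\prod_{s\le r<N_j}\Bigl(e_{j-1}\prod_{m<N_{j-1}}\bigl(\tilde C_j^{r,m}\,V_{j-1}^m\bigr)\;\mu_j^r\Bigr)\;\rho_j\,e_j .
\]
Here $\tilde C_j^{r,m}$ is $C_j^{r,m}$ without its north note if $r=s+1$, and it is $C_j^{r,m}$ otherwise. So the cells of a row share one lower table in $U_j$, whereas each cell has a lower word of its own in $V_j^s$.

\begin{lem}\label{lem:complete}
For $j\le\ell$ and $s<N_j$, there is a $j$-type $\eta_j^s$ with the following property. Let $y$ be closed, and let $u$ be either $V_j^s$ or a suffix of a word $U_j[f_0,\dots,f_{N_j-1}]$ that starts in or directly after $f_s$. Then $\tp_j(uy)=\eta_j^s$.
\end{lem}

\begin{proof}
The case $j=0$ is trivial. Let $j\ge1$. The fillers $f_r$ do not affect $j$-types, so we delete them. In both cases, $uy$ then has the form $e_{j-1}\,w\,e_jy$, where $w$ ends with the displayed $\rho_j$. We go through $\pth_{j-1}(uy)$ from left to right.

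By induction, $we_jy$ has the $(j-1)$-type $\eta_{j-1}^0$. So the pairs contributed by the initial $e_{j-1}$ are the same in both cases and do not depend on $y$. By (Z2), they include all pairs contributed by letters of $w$ of grade less than $j$.

Consider the letters of grade $j$ in $w$. By induction, a letter $a$ of $C_j^{r,m}$ or $\tilde C_j^{r,m}$ contributes $(a,\eta_{j-1}^m)$. By (Z1), a separator or end marker $a$ contributes $(a,\tp_{j-1}(z))$. So the two cases give the same sequence of pairs, except that $V_j^s$ lacks the pairs $(\langle s+1,b\rangle_j,\eta_{j-1}^m)$ of the north notes in row $s+1$. Since rows $s$ and $s+1$ match, each of these pairs has already been contributed by the south note in row $s$ and column $m$. So their absence does not affect first occurrences.

Finally, $\fo(\pth_{j-1}(e_jy))=\tp_j(z)$ by (Z1).
\end{proof}

\paragraph*{Proof of Theorem~\ref{thm:graded}.}
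Let $\reg=\reg_\ell$, $\lambda=\lambda_\ell$, and $\chi=\chi_\ell$.

(a) The formula $\lambda_j$ contains $\lambda_{j-1}$ once and contains no addresses, so it can be computed in polynomial time. We show by induction that $\lambda_j$ implies $\chi_j$. For the first conjuncts, this is the induction hypothesis. If the second conjunct of $\chi_j$ fails, then some $\mu_j^i$ is followed by a note of parity $i+1$, and both precede every later position satisfying $\halt_j^i$. So the second conjunct of $\lambda_j$ fails too.

(b) Suppose a position satisfies $\reg\wedge\chi$. The opening letter of the first row of its table is $(\ell-1)$-regular. Each slot of the table of this letter contains a tile of $T_\ell$, which satisfies $\chi_{\ell-1}$. Lemma~\ref{lem:sound} yields a tiling by $T$ of width $N$.

(c) Let
\[
 W=z\;U_\ell[\#]\;z,\qquad W'=z\;\#\,V_\ell^0\;z .
\]
By Lemma~\ref{lem:complete}, the suffixes after $\#$ have the same $\ell$-type. So the initial $z\#$ contributes the same pairs to $\pth_\ell(W)$ and to $\pth_\ell(W')$. By (Z2), these include all pairs contributed by the letters between $\#$ and the final $z$. The final $z$ contributes the same pairs in both words. Hence $W\equiv_{\ell+1}W'$.

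In $U_j[f_0,\dots]$, the factors $e_{j-1}$ contain no letter of grade $j$. It follows by induction on $j\ge1$ that every position in $f_0$ is $j$-regular. So $\#$ satisfies $\reg$ in $W$.

If it also satisfied $\lambda_\ell$, then, passing repeatedly to the first tile of the current table, we would find a position satisfying $\lambda_1$ in slot $0$ of a $1$-table with $N_1\ge2$ rows. This is impossible, because row $1$ of that table contains a note of parity $1$.

Finally, $\lambda_j$ holds at any position that is separated from a later factor $V_j^s$ only by letters of grade greater than $j$. We use induction on $j$. Every tile of grade $j$ before the displayed $\rho_j$ is followed by notes of grade $j$ and then by some $V_{j-1}^m$, which gives the first conjunct. The second conjunct holds for the parity of $s$, because row $s+1$, if it exists, contains only south notes, and these have parity $s$. It holds for the other parity because the first separator is $\mu_j^s$. So $\#$ satisfies $\lambda$ in $W'$.

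These arguments involve only positions inside $W$ and $W'$, and they are not affected by blanks. \qed

\section{The Lower Bound}

We now prove Theorem~\ref{thm:gap}. The alphabet is $A=\Gamma\cup\{\bullet,\square\}$, without grades. The letter $\bullet$ is a tally, and $\square$ is ignored by our formula. Let
\[
 \beta_0=\true,\qquad \beta_{j+1}=\N_{A\setminus\{\square\}}(\bullet\wedge\beta_j),\qquad
 \hat a=a\wedge\neg\beta_{\gr(a)}\quad(a\in\Gamma).
\]
So $\hat a$ holds at an occurrence of $a$ that is followed by fewer than $\gr(a)$ consecutive tallies, disregarding $\square$. It is plain and has depth $\gr(a)$.

The \emph{decoding} of a word over $A$ has the letter $a$ wherever $\hat a$ holds, and a blank everywhere else. For a plain formula $\psi$ over $\Gamma$, let $\hat\psi$ be obtained by replacing each letter $a$ by $\hat a$. The depth of $\hat\psi$ is the weight of $\psi$, and $\hat\psi$ holds in a word iff $\psi$ holds in its decoding.

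Let $\kappa=\ell+1$ and $D=\prod_{a\in\Gamma}a\,\bullet^\kappa$. Let $D_a$ be $D$ with the run of tallies after $a$ shortened to length $\gr(a)-1$. Put
\[
 B=D^\kappa,\qquad h(a)=B\,D_a\,B .
\]
Up to blanks, $B$ decodes to the empty word and $h(a)$ decodes to $a$. This holds in any context and after inserting any number of letters $\square$.

\begin{lem}\label{lem:hide}
If $w\equiv_jw'$ over the graded alphabet $\Gamma$, then $h(w)B\equiv_{j+1}h(w')B$ over $A$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:types}(b), we have $BB\equiv_\kappa DB\equiv_\kappa B$. We claim that $h(a)\equiv_{\gr(a)}B$. Let $i=\gr(a)-1$. Since $\bullet^i\equiv_i\bullet^\kappa$, we have $D_aB\equiv_iDB\equiv_iB$, and so
\[
 \pth_i(h(a))=\pth_i(B\mid B)\;\pth_i(D_a\mid B)\;\pth_i(B).
\]
Every pair in $\pth_i(D_a\mid B)$ occurs in $\pth_i(D\mid B)$. Indeed, a position after $a$ has a counterpart in $D$ with the same suffix, and a position up to $a$ has a counterpart with an $i$-equivalent suffix. Moreover, $\pth_i(D\mid B)$ is the last segment of $\pth_i(B\mid B)$. So the middle factor contains no first occurrence, and $h(a)\equiv_{i+1}BB\equiv_{i+1}B$.

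Every word $h(w)B$ begins with $B$, so $h(aw)B\equiv_{\gr(a)}h(w)B$. Now apply Lemma~\ref{lem:subst} with $r=1$ and $t=B$.
\end{proof}

The next lemma shows that $\X$ and $\F$ can be neutralized. A \emph{padding} of a finite word is obtained by inserting letters $\square$ and, under the interpretation in $\omega$-words, appending $\square^\omega$.

\begin{lem}\label{lem:pad}
Let $\Omega$ be a submonoid of $A^*$ containing $\square$, and let $u,v\in\Omega$ with $u\equiv_Kv$. For every formula $\psi$ of depth at most $K$, there are $s\in\Omega$ and paddings of $\square us$ and $\square vs$ on which $\psi$ has the same value.
\end{lem}

\begin{proof}
Take $J$ and $\psi'$ from Lemma~\ref{lem:windows}. For $w\in A^*$, let $P(w)$ be obtained by replacing each letter $a$ by $\square^Ja$ and appending $\square^J$ or $\square^\omega$, according to the interpretation. A window that starts in a block $\square^Ja$ depends only on $a$ and the offset. So there is a non-erasing morphism $g$ with
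\[
 P(ws)^{[J]}=g(w)\,P(s)^{[J]}\qquad\text{for all } w,s\in A^*.
\]

Choose $s\in\Omega$ such that $P(s)^{[J]}$ satisfies as many subformulas $\F\xi$ of $\psi'$ as possible. Such a formula stays true when letters are prepended. By maximality, for every $w\in\Omega$ it therefore has the same value at all positions of $g(w)$ as in $P(s)^{[J]}$.

We claim that the value of a subformula of depth at most $j$ at a position of $g(w)$, for $w\in\Omega$, is a function of the letter at that position and the $j$-type of the remainder of $g(w)$. This follows by structural induction. Subformulas $\F\xi$ are constant. For $\xi_1\U\xi_2$, look for the first position, starting with the current one, that satisfies $\xi_2\vee\neg\xi_1$. If there is one in $g(w)$, the letter and the type reveal whether it satisfies $\xi_2$. If there is none, the formula has the value it has in $P(s)^{[J]}$.

By Lemma~\ref{lem:subst}, $g(u)\equiv_Kg(v)$. So $g(\square u)$ and $g(\square v)$ have the same first letter and $K$-equivalent remainders. Thus $\psi$ has the same value in $P(\square us)$ and $P(\square vs)$.
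\end{proof}

\paragraph*{Proof of Theorem~\ref{thm:gap}.}
Take $d$, $\reg$, $\lambda$, and $\chi$ from Theorem~\ref{thm:graded}. Let $c=d+4$ and $K=k+c=\ell+1+d$. Define
\[
 \stair_0(\theta)=\true,\qquad \stair_{i+1}(\theta)=\N_{\{\#\}}\bigl(\theta\wedge\stair_i(\theta)\bigr),\qquad
 \gamma=\neg\bigl(\true\su(\#\wedge\neg\reg\wedge\neg\lambda)\bigr).
\]
So $\stair_d(\theta)$ says that the next $d$ occurrences of $\#$ exist and satisfy $\theta$, and $\gamma$ says that every later $\#$ satisfies $\reg\vee\lambda$. The formulas $\gamma$ and $\stair_d(\chi)$ have weight at most $K$, and $\stair_d(\lambda)$ has weight at most $K+1$. The algorithm outputs $\varphi=\hat\psi$ for
\[
 \psi=\gamma\wedge\stair_d(\lambda).
\]

(A) implies (B): By Theorem~\ref{thm:graded}(a) and (b), the formulas $\lambda$ and $\chi$ agree at every position that satisfies $\reg\vee\lambda$. So $\psi$ is equivalent to $\gamma\wedge\stair_d(\chi)$, which has weight at most $K$.

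That (B) implies (C) is trivial.

We show that (C) implies (A) by contraposition. Take $W$ and $W'$ from Theorem~\ref{thm:graded}(c), and let $x=h(W)B$, $y=h(W')B$, and $t=x^{\ell+2}$. By Lemma~\ref{lem:hide}, $x\equiv_{\ell+2}y$. Hence all words $y^it$ are $(\ell+2)$-equivalent.

We can therefore apply Lemma~\ref{lem:subst}, with $r=\ell+2$, to the morphism that maps a single letter $a$ of grade $1$ to $y$. From $a^{d-1}\equiv_{d-1}a^d$ we obtain
\[
 u:=y^{d-1}t\;\equiv_K\;y^dt=:v .
\]
Let $\Omega=\{x,y,\square\}^*$ and $s\in\Omega$. The decodings of all paddings of $\square us$ and $\square vs$ satisfy $\gamma$. In the case of $v$, the first $d$ occurrences of $\#$ come from $W'$ and satisfy $\lambda$. In the case of $u$, the $d$-th occurrence comes from $W$ and violates $\lambda$. So $\varphi$ holds in every padding of $\square vs$ and in no padding of $\square us$. By Lemma~\ref{lem:pad}, no formula of depth at most $K$ is equivalent to $\varphi$. \qed

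\section{Characterization of the Levels}

We prove Theorem~\ref{thm:char}, using the notation of Section~\ref{sec:char}. A \emph{window formula} is built from letters of $A^M$ using Boolean connectives, $\su$, and the operator $\X\F$. It is evaluated in $w^{[M]}$, and only $\su$ counts towards its depth. By Lemma~\ref{lem:types}(c), the value of a plain window formula of depth at most $k$ depends only on $\tau(w)$. Also, every value of $\tau$ is defined by such a formula, and hence by an LTL formula of depth at most $k$. We identify the value with this formula.

\begin{lem}\label{lem:delay}
If $L$ is defined by a formula of depth at most $k$, then it is defined by a window formula of depth at most $k$.
\end{lem}

\begin{proof}
Let $m=|Q|^{|Q|}$, so that $M=2m$. Call a word $u\in A^m$ \emph{stable} if there is a non-empty word $x_u$ with $x_uu\cdot q=u\cdot q$ for all $q\in Q$, and fix such an $x_u$. Call a position $p$ of an $\omega$-word $w$ \emph{marked} if $w[p,p+m)$ is stable.

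Among any $m$ consecutive positions $p_0,\dots,p_0+m-1$, one is marked. Indeed, two of the $m+1$ words $w[p,p_0+m)$ with $p_0\le p\le p_0+m$ induce the same map on $Q$, say for $p<p'$. Then $w[p,p')$ witnesses that $w[p,p+m)$ is stable.

Let $J$ and $\psi'$ be given by Lemma~\ref{lem:windows} for a formula of depth at most $k$ defining $L$. Let $w^*$ be obtained from $w$ by inserting $x_u^J$ before each marked position $p$, where $u=w[p,p+m)$. If $r$ is the final run on $w$, then $r(p)=u\cdot r(p+m)$, so $x_u\cdot r(p)=r(p)$. Inserting these loops into $r$ gives a run on $w^*$ that has $r$ as a subsequence and starts in the same state. This run is final, so it is the final run on $w^*$. Hence $w\in L$ iff $w^*\in L$.

Position $p$ of $w$ gives rise to a block of $w^*$, consisting of the inserted word, if any, and the letter $w(p)$. The next marked position is at most $p+m$, and its block begins with at least $J$ inserted letters. So the windows of length $J$ that start in the block of $p$ are determined by $w[p,p+M)$. In other words, $(w^*)^{[J]}=g(w^{[M]})$ for a non-erasing morphism $g$.

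For each subformula $\xi$ of $\psi'$, each $b\in A^M$, and each $i<|g(b)|$, we construct a window formula $\xi^{b,i}$ of no greater depth. It holds at a position carrying $b$ iff $\xi$ holds at offset $i$ of the corresponding block. Atoms become constants, and Boolean connectives are kept. For $\xi=\xi_1\U\xi_2$, let
\[
 \mathrm{all}^{b,i}=\bigwedge_{i'\ge i}\xi_1^{b,i'},\qquad
 \mathrm{hit}^{b,i}=\bigvee_{i'\ge i}\Bigl(\xi_2^{b,i'}\wedge\bigwedge_{i\le i''<i'}\xi_1^{b,i''}\Bigr),
\]
and put
\[
 \xi^{b,i}=\mathrm{hit}^{b,i}\vee\Bigl(\mathrm{all}^{b,i}\wedge
 \Bigl(\bigvee_{b'}(b'\wedge\mathrm{all}^{b',0})\Bigr)\su\Bigl(\bigvee_{b'}(b'\wedge\mathrm{hit}^{b',0})\Bigr)\Bigr).
\]
The formula $\F\xi_2$ is treated in the same way with $\xi_1=\true$, in which case the strict until becomes $\X\F$. Now $\bigvee_b(b\wedge\psi'^{\,b,0})$ defines $L$.
\end{proof}

\paragraph*{Proof of Theorem~\ref{thm:char}.}
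Assume (A), and let $\psi$ be a window formula of depth at most $k$ that defines $L$. If $w$ and $w'$ have the same first window and agree on all subformulas of $\psi$, then the same is true of $aw$ and $aw'$, and hence $\overline w=\overline{w'}$. Call a set $Z$ of $\omega$-words \emph{tame} if every subformula of $\psi$ is equivalent, on $Z$, to a plain window formula of no greater depth. We conclude:
\begin{quote}
$(**)$ If $w,w'$ belong to a tame set and $\tau(w)=\tau(w')$, then $\overline w=\overline{w'}$.
\end{quote}

(A) implies (B)(b): Let $w,w'$ be as in (B)(b), and let $Z$ be the set of all their suffixes. We show that $Z$ is tame by structural induction. Boolean connectives and $\su$ cause no difficulty, since $Z$ is closed under taking suffixes. For $\X\F\xi$, the value of $\xi$ on $Z$ depends only on $\tau$. The proper suffixes of any word in $Z$ take exactly the values in $S(w)$, so $\X\F\xi$ is constant on $Z$. Now apply $(**)$.

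(A) implies (B)(a): Suppose (B)(a) fails. Then there are $w$ and non-empty words $x,y$ with $\pi(yxw)=\pi(w)$, $\tau(xw)=\tau(w)$, and $\overline{xw}\ne\overline w$. Let $v=yx$ and
\[
 Z_n=\{sv^iw: i\ge n,\ s\text{ a suffix of }v\}.
\]
Each $Z_n$ is a chain under the suffix order, and $\pi(sv^iw)$ does not depend on $i$. We show by structural induction that each subformula of $\psi$ is equivalent to a plain one of no greater depth on $Z_n$ for all large $n$.

A formula $\X\F\xi$ stays true when letters are prepended, so it is constant on $Z_n$ for large $n$. Consider $\xi_1\su\xi_2$, where $\xi_1,\xi_2$ are equivalent on $Z_n$ to plain formulas $\xi_1',\xi_2'$. If all words in $Z_n$ satisfy $\xi_1'\wedge\neg\xi_2'$, then $\xi_1\su\xi_2$ is constant on $Z_n$. Otherwise, some word $sv^nw$ satisfies $\xi_2'\vee\neg\xi_1'$. It is a proper suffix of every word in $Z_{n+2}$, so $\xi_1\su\xi_2$ is equivalent to $\xi_1'\su\xi_2'$ on $Z_{n+2}$.

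Thus some $Z_n$ is tame. Applying $(**)$ to $v^nw$ and $xv^nw$ gives $\overline w=\overline{xw}$, a contradiction.

(B) implies (A): Say that a set is \emph{definable} if it is defined by a formula of depth at most $k$. For a strongly connected component $C$ of $\mathcal G$, let $L_C=\{w:\pi(w)\in C\}$. We show that each $L_C$ is definable. By (B)(a), it then follows that $\pi^{-1}(\nu)$ is definable for every vertex $\nu\in C$, by adding the value of $\tau$ as a conjunct. This suffices, since $L$ is a union of such sets.

We use induction on the order of the components, so we may assume the claim for all other components from which $C$ can be reached. Let $\mathrm{In}$ consist of the recurrent words in $L_C$ and the words $aw\in L_C$ with $w\notin L_C$. By (B)(b), the words of the first kind are defined by a disjunction of formulas
\[
 \tau_0\wedge\G\bigvee S\wedge\bigwedge_{\tau'\in S}\G\F\tau',
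\]
where $\tau_0$ is a value of $\tau$ and $S$ is a set of such values. The words of the second kind are definable by the induction hypothesis and one application of $\X$. So $\mathrm{In}$ is definable. Every word has a recurrent suffix, so every word in $L_C$ has a suffix in $\mathrm{In}$.

Let $\mathrm{Out}$ be the disjunction of the formulas $a\wedge\X\tau'$ such that $C$ has a vertex with first coordinate $\tau'$ whose $a$-labelled edge leaves $C$. By (B)(a), for $w\in L_C$ we have $aw\models\mathrm{Out}$ iff $aw\notin L_C$. We claim that $L_C$ is defined by
\[
 \F\,\mathrm{In}\wedge\neg\F(\mathrm{Out}\wedge\X\F\,\mathrm{In}).
\]
If $w\in L_C$, then the first conjunct holds. All suffixes of $w$ that have a suffix in $L_C$ belong to $L_C$, because $C$ is a component. So the second conjunct holds as well.

Conversely, suppose $w\notin L_C$ has a suffix in $\mathrm{In}$, starting at position $q$. Take the last position before $q$ whose suffix is not in $L_C$. This position satisfies $\mathrm{Out}\wedge\X\F\,\mathrm{In}$. \qed

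\section{Computational Complexity}

To obtain the upper bound for finite words, we reduce them to infinite ones.

\begin{lem}\label{lem:finite}
Let $L\subseteq A^+$ be definable in LTL, and let $\$\notin A$. Then $L$ and $L\$^\omega$ have the same until rank. A formula for $L\$^\omega$ can be computed from a formula for $L$ in polynomial time.
\end{lem}

\begin{proof}
Given a formula for $L$, add the conjunct $\neg\$$ to the argument of each $\X$ and $\F$ and to the right argument of each $\U$. Then conjoin the result with $\neg\$\wedge\F\$\wedge\G(\$\to\X\$)$.

Conversely, let $[\xi]$ be the truth value of $\xi$ in $\$^\omega$. Translate a formula for $L\$^\omega$ by replacing the letter $\$$ by $\neg\true$ and using the rules
\begin{gather*}
 (\X\xi)^\circ=\X\xi^\circ\vee(\neg\X\true\wedge[\xi]),\qquad
 (\F\xi)^\circ=\F\xi^\circ\vee[\xi],\\
 (\xi_1\U\xi_2)^\circ=(\xi_1^\circ\U\xi_2^\circ)\vee(\G\xi_1^\circ\wedge[\xi_2]).
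\end{gather*}
Neither translation increases the depth.
\end{proof}

\paragraph*{Proof of Theorem~\ref{thm:main}.}
We begin with the lower bounds. Let a deterministic machine work in space $\exp_k(f(|x|))$ for a polynomial $f$. On input $x$, apply Theorem~\ref{thm:gap} to the tile set that simulates the machine, with $n=f(|x|)+|x|+1$. The resulting formula has until rank at most $k+c$ iff $x$ is rejected. As $k$-EXPSPACE is closed under complement, this proves the hardness in (b). The reduction is polynomial in $k$ too. So it also applies to machines working in space $\exp_{f(|x|)}(1)$ with $f$ elementary, which proves \Tower-hardness.

For the upper bounds, Lemma~\ref{lem:finite} allows us to consider only $\omega$-words. Construct the GCMA of Theorem~\ref{thm:gcma}. The number $M$ is doubly exponential in $|\varphi|$. Let $I_j$ be the number of possible pairs consisting of a window and a $j$-type over $A^M$. Then
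\[
 I_0=|A|^M\le\exp_3(O(|\varphi|)),\qquad I_{j+1}\le I_0\,(I_j+1)^{I_j},
\]
which gives $I_k\le\exp_{k+3}(O(|\varphi|))$. The formulas defining the values of $\tau$ have size at most $2^{I_k^{O(1)}}$.

The left congruence classes of the states are computable in time polynomial in the size of the automaton. To find the vertices of $\mathcal G$, and to test (B)(b) for every value of $\tau$ and every set $S$, we only need to answer questions of one kind: is there a word that satisfies a given formula and whose final run starts in a given state? This can be decided in space polynomial in the sizes of the formula and the automaton, by the usual emptiness test for their product, cf.\ \cite{sc}. Condition (B)(a) is then checked on $\mathcal G$ directly.

Altogether, Theorem~\ref{thm:char} decides level $k$ in space $\exp_{k+O(1)}(O(|\varphi|))$, uniformly in $k$. After increasing $c$ if necessary, this completes (b). For (a), we may assume $k\le|\varphi|$, since the answer is positive otherwise. So the problem is in \Tower. \qed

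\medskip
We close this section with three consequences.

\begin{cor}\leavevmode
\begin{enumerate}[(a)]
\item Deciding whether a formula is equivalent to a plain formula of a given depth is \Tower-hard.
\item Deciding whether a language has until rank at most a given number is \Tower-hard also when the language is given by a deterministic automaton.
\item There is no elementary function $f$ such that every formula $\varphi$ of depth at most $k+1$ and rank at most $k$, for any $k$, has an equivalent formula of depth at most $k$ and size at most $f(|\varphi|)$.
\end{enumerate}
\end{cor}

\begin{proof}
Part (a) follows from the equivalence of (A) and (B) in Theorem~\ref{thm:gap}. Part (b) holds because formulas can be translated into deterministic automata in elementary time. If a function as in (c) existed, we could decide condition (C) of Theorem~\ref{thm:gap} in elementary time, by testing all candidates of size at most $f(|\varphi|)$ for equivalence. This is impossible for a \Tower-hard problem.
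\end{proof}

\section{Open Problems}

\begin{enumerate}[(1)]
\item Our bounds for a fixed level differ by a constant number of exponentials, and the lower bound says nothing about the first few levels. What is the exact complexity of level $1$?
\item The until--since hierarchy is decidable over finite words \cite{tw2}. Is it also \Tower-hard? Our tallies do not apply as they stand, because past operators can count a run from both ends.
\item What is the complexity of computing the least quantifier rank of a first-order sentence defining a given star-free language?
\end{enumerate}

\end{document}
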